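\documentclass[a4paper, english]{scrartcl}
\KOMAoptions{parskip=half, abstract=on}
\usepackage[T1]{fontenc}
\usepackage{lmodern, babel, amsmath, amsthm, amssymb, bbm, mathtools, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand*{\M}{\mathcal M}
\newcommand*{\Nn}{\mathcal N}
\newcommand*{\Cc}{\mathcal C}
\newcommand*{\B}{\mathcal B}
\newcommand*{\Hh}{\mathfrak H}
\newcommand*{\one}{\mathbbm 1}
\newcommand*{\TD}{\hat T_\Delta}
\newcommand*{\pD}{p_\Delta}
\DeclareMathOperator{\Id}{Id}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}

\title{A Variance Formula for the Diagonal Coupling of a Quantum Markov Chain}
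\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K\"ummerer and Schwieger that the diagonal coupling of a tensor dilation on $\B(\Hh)$ is successful precisely when the dilation is asymptotically complete. It rests on one identity: the probability that two independently started copies of the chain are off the diagonal after $n$ steps is a weighted sum of conditional variances. Asymptotic completeness says that these variances tend to zero. Neither the extended dual transition operator nor a duality theorem is needed, and the argument extends to atomic von Neumann algebras.
\end{abstract}

\section{Introduction}

A classical Markov chain can be coupled with itself by feeding the same random input to two copies. If the copies start independently in equilibrium, they are independent and identically distributed given the input. So they tend to meet exactly when the input tends to determine the position of the chain.

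Both halves of this statement have quantum versions. The second is the asymptotic completeness of B.\,K\"ummerer and H.\,Maassen \cite{KM}. It was related to synchronizing words by R.\,Gohm, B.\,K\"ummerer, and T.\,Lang \cite{GKL}, and to the preparation of states by R.\,Gohm, F.\,Haag, and B.\,K\"ummerer \cite{GHK}. The first is the success of the diagonal coupling, which B.\,K\"ummerer and K.\,Schwieger \cite{KS} built from the diagonal states of R.\,Duvenhage \cite{Du} and F.\,Fidaleo \cite{Fi}. The main theorem of \cite{KS} (Theorem~6.7 there) states that the two properties are equivalent for chains on $\B(\Hh)$.

The proof in \cite{KS}, the only one we know of, goes through a second dynamics, the extended dual transition operator $Z'$ of \cite{Go}. It quotes the characterization of asymptotic completeness by $Z'$ from \cite{GKL}. It then shows that the isometry defining $Z'$ intertwines the modular operators and conjugations, and derives a duality between $Z'$ and the coupling on a dense subspace. Finally it transports convergence through this duality, with a separate approximation argument for each direction.

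The proof given here needs none of these steps. We compute the probability of being off the diagonal and find a sum of the very quantities that define asymptotic completeness. Both directions then follow at once by dominated convergence. Modular theory enters only through the relation $Ja^*\xi=\Delta^{1/2}a\xi$, applied to eigenvectors of $\Delta$. No result of \cite{KS}, \cite{GKL}, or \cite{Go} is assumed.

We keep from \cite{KS} the idea of testing an increasing sequence against the product state. The passage to norm convergence is a standard estimate (cf.\ \cite[Lem.\,A.5.3]{Go}). Our identity can in hindsight be seen as a scalar instance of the duality of \cite{KS} (Remark~\ref{rmk:Z}). It also has a finite-dimensional relative in the work of B.\,Yoshida and A.\,Kitaev \cite{YK}, who express the probability of finding a maximally entangled pair after a unitary and its conjugate by a R\'enyi-2 quantity. For classical chains, K.\,Temme and P.\,Wocjan \cite{TW} relate coalescence to the convergence of a quantum channel. Our contribution is the direct route to the theorem.

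Section~\ref{sec:coupling} fixes the setting. Section~\ref{sec:variance} proves the variance formula, and Section~\ref{sec:convergence} deduces the theorem. Section~\ref{sec:applications}, which is not needed for this, treats atomic algebras and the classical case.

\section*{Notations and Preliminaries}

Scalar products are linear on the left, tensor products of algebras are von Neumann tensor products, and a \emph{Markov operator} is a normal unital completely positive map.

A von Neumann algebra $\Nn$ with a faithful normal state $\chi$ is represented on its GNS space $L^2(\Nn)$ with cyclic vector $\xi_\chi$. We put $\norm a_\chi:=\norm{a\xi_\chi}$. The modular conjugation $J$, operator $\Delta_\chi$, and group $\sigma^\chi$ satisfy
\begin{equation}\label{eq:modular}
J\xi_\chi=\xi_\chi,\qquad
\Delta_\chi^{it}a\xi_\chi=\sigma_t^\chi(a)\xi_\chi,\qquad
\Delta_\chi^{1/2}a\xi_\chi=Ja^*\xi_\chi\qquad(a\in\Nn),
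\end{equation}
and for a product state they are the tensor products of those of the factors (see \cite{Ta}). We abbreviate $\bar a:=JaJ\in\Nn'$. The \emph{opposite} of a map or state $F$ is given by $F'(\bar a):=\overline{F(a)}$. The \emph{diagonal state} of $\chi$ is given on elementary tensors by
\begin{equation*}
\chi_\Delta(a\otimes\bar b):=\scal{a\bar b\,\xi_\chi,\xi_\chi}\qquad(a,b\in\Nn).
\end{equation*}

Until Section~\ref{sec:applications} we let $\M=\B(\Hh)$, of finite or infinite dimension, and fix a faithful normal state $\varphi$ on $\M$. Let $(e_i)$ be an orthonormal eigenbasis of its density, with eigenvalues $\lambda_i>0$ and matrix units $e_{ij}$. Then $L^2(\M)=\Hh\otimes\bar\Hh$ and $\xi_\varphi=\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i$. Moreover,
\begin{equation}\label{eq:units}
\sigma_t^\varphi(e_{ij})=(\lambda_i/\lambda_j)^{it}e_{ij},\qquad \norm{e_{ij}}_\varphi^2=\lambda_j,
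\end{equation}
and the span of the $e_{ij}$ is $\norm\cdot_\varphi$-dense in $\M$. On $\M\otimes\M'=\B(\Hh\otimes\bar\Hh)$ the diagonal state $\varphi_\Delta$ is the vector state of $\xi_\varphi$. Its support is the rank one projection
\begin{equation}\label{eq:p}
\pD=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\;e_{ij}\otimes\bar e_{ij}.
\end{equation}
The partial sums over $i,j\le m$ are the rank one operators of the truncations of $\xi_\varphi$, so they converge in norm.

\section{Tensor Dilations \& the Diagonal Coupling}
\label{sec:coupling}

In this section we recall the two notions to be compared. Let $\Cc$ be any von Neumann algebra with a faithful normal state $\psi$. Let $\Gamma:\M\to\M\otimes\Cc$ be a unital normal $^*$-homomorphism, regarded as a dilation of $T:=(\Id\otimes\psi)\circ\Gamma$. As in \cite[Thm.\,6.7]{KS}, we assume throughout that
\begin{equation}\label{eq:hyp}
(\varphi\otimes\psi)\circ\Gamma=\varphi,\qquad
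(\sigma_t^\varphi\otimes\sigma_t^\psi)\circ\Gamma=\Gamma\circ\sigma_t^\varphi\quad(t\in\mathbb R).
\end{equation}
Put $\Cc_n:=\Cc^{\otimes n}$ and $\psi_n:=\psi^{\otimes n}$. The iterates $\Gamma_n:\M\to\M\otimes\Cc_n$ are defined by $\Gamma_1:=\Gamma$ and $\Gamma_{n+1}:=(\Gamma\otimes\Id)\circ\Gamma_n$. By induction they satisfy \eqref{eq:hyp} with $\psi_n$ in place of $\psi$. The \emph{conditional mean} and \emph{conditional variance} of $x\in\M$, given $n$ inputs, are
\begin{equation*}
E_n(x):=(\varphi\otimes\Id)\bigl(\Gamma_n(x)\bigr)\in\Cc_n,\qquad
V_n(x):=\norm{\Gamma_n(x)-\one\otimes E_n(x)}_{\varphi\otimes\psi_n}^2 .
\end{equation*}

\begin{defn}
$\Gamma$ is \emph{asymptotically complete} if $V_n(x)\to0$ for all $x\in\M$.\footnote{This is condition (b) of \cite[Thm.\,6.2]{KS}. Condition (c) there is recovered in Remark~\ref{rmk:Z}. Condition (a), adapted from reversible dilations, is not used in the proof of \cite[Thm.\,6.7]{KS}. Read literally for the one-sided dynamics it is not equivalent: it fails in the asymptotically complete example of \cite[Sec.\,7.1]{KS}, where the words $g\dots g$ act as the identity.}
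\end{defn}

The vector $\xi_\varphi\otimes E_n(x)\xi_{\psi_n}$ is the orthogonal projection of $\Gamma_n(x)(\xi_\varphi\otimes\xi_{\psi_n})$ onto $\xi_\varphi\otimes L^2(\Cc_n)$. Hence, by Pythagoras,
\begin{equation}\label{eq:pyth}
V_n(x)=\norm x_\varphi^2-\norm{E_n(x)}_{\psi_n}^2 .
\end{equation}
In particular, $V_n^{1/2}$ is a seminorm dominated by $\norm\cdot_\varphi$.

For the coupling, we let $\M\otimes\Cc$ act on the first and third factor of $\M\otimes\M'\otimes\B(L^2(\Cc))$, and $\M'\otimes\Cc'$ on the second and third. Subscripts indicate these positions. The normal representations $x\mapsto\Gamma(x)_{13}$ and $y'\mapsto\Gamma'(y')_{23}$ commute. Since $\M=\B(\Hh)$, up to unitary equivalence they have the form $x\otimes\one$ and $\one\otimes\pi(y')$. Therefore they combine to a normal $^*$-homomorphism $\hat\Gamma$ on $\M\otimes\M'$ with
\begin{equation*}
\hat\Gamma(x\otimes y')=\Gamma(x)_{13}\,\Gamma'(y')_{23}.
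\end{equation*}
Denote by $\tilde\psi$ the vector state of $\xi_\psi$ on $\B(L^2(\Cc))$.

\begin{defn}
The \emph{diagonal coupling} is the Markov operator $\TD:=(\Id\otimes\tilde\psi)\circ\hat\Gamma$ on $\M\otimes\M'$.
\end{defn}

As $\tilde\psi(c\,\bar d)=\psi_\Delta(c\otimes\bar d)$, this is the operator of \cite[Def.\,5.4]{KS} when $\Cc$ is atomic, and the normal version of \cite[Rem.\,5.5]{KS} otherwise. It restricts to $T$ on $\M\otimes\one$ and to $T'$ on $\one\otimes\M'$. The next lemma merely unfolds the definition for two initial states.

\begin{lemma}\label{lem:unfold}
For all $x,y\in\M$ and $n\ge1$,
\begin{align*}
\varphi_\Delta\bigl(\TD(x\otimes\bar y)\bigr)&=(\varphi\otimes\psi)_\Delta\bigl(\Gamma(x)\otimes\overline{\Gamma(y)}\bigr),\\
(\varphi\otimes\varphi')\bigl(\TD^n(x\otimes\bar y)\bigr)&=(\psi_n)_\Delta\bigl(E_n(x)\otimes\overline{E_n(y)}\bigr).
\end{align*}
\end{lemma}

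\begin{proof}
Iterate $\hat\Gamma$ in the same way as $\Gamma$. The homomorphism $\hat\Gamma_n$ acts as $\Gamma_n$ on $\M\otimes\one$ and as $\Gamma_n'$ on $\one\otimes\M'$, and $\TD^n=(\Id\otimes\tilde\psi^{\otimes n})\circ\hat\Gamma_n$. So the claims follow by inserting $A=\Gamma_n(x)$ and $B=\Gamma_n(y)$ into
\begin{align*}
(\varphi_\Delta\otimes\tilde\psi^{\otimes n})(A_{13}\bar B_{23})&=(\varphi\otimes\psi_n)_\Delta(A\otimes\bar B),\\
(\varphi\otimes\varphi'\otimes\tilde\psi^{\otimes n})(A_{13}\bar B_{23})&=(\psi_n)_\Delta\bigl((\varphi\otimes\Id)(A)\otimes\overline{(\varphi\otimes\Id)(B)}\bigr).
\end{align*}
These equations hold for all $A,B\in\M\otimes\Cc_n$, because they are evident for elementary tensors and both sides are separately $\sigma$-weakly continuous.
\end{proof}

\section{A Variance Formula}
\label{sec:variance}

The two states in Lemma~\ref{lem:unfold} have the same shape. One computation therefore gives the weight of $\pD$ in both.

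\begin{lemma}\label{lem:weight}
Let $\chi$ be a faithful normal state on $\Nn$ and let $F:\M\to\Nn$ be linear with $\sigma_t^\chi\circ F=F\circ\sigma_t^\varphi$ for all $t$. If $\omega$ is a normal state on $\M\otimes\M'$ with $\omega(x\otimes\bar y)=\chi_\Delta\bigl(F(x)\otimes\overline{F(y)}\bigr)$ for all $x,y\in\M$, then
\begin{equation*}
\omega(\pD)=\sum_{i,j}\lambda_i\,\norm{F(e_{ij})}_\chi^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $a:=F(e_{ij})$. By \eqref{eq:modular} and \eqref{eq:units}, $\Delta_\chi^{it}a\xi_\chi=(\lambda_i/\lambda_j)^{it}a\xi_\chi$ for all $t$. Hence $\bar a^*\xi_\chi=\Delta_\chi^{1/2}a\xi_\chi=\sqrt{\lambda_i/\lambda_j}\;a\xi_\chi$, and
\begin{equation*}
\omega(e_{ij}\otimes\bar e_{ij})=\scal{a\xi_\chi,\bar a^*\xi_\chi}=\sqrt{\lambda_i/\lambda_j}\;\norm a_\chi^2 .
\end{equation*}
Insert this into \eqref{eq:p}.
\end{proof}

\begin{prop}[Variance Formula]\label{prop:variance}
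We have $\varphi_\Delta\bigl(\TD(\pD)\bigr)=1$ and, for all $n\ge1$,
\begin{equation}\label{eq:variance}
(\varphi\otimes\varphi')\bigl(\one-\TD^n(\pD)\bigr)=\sum_{i,j}\lambda_i\,V_n(e_{ij}).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:hyp} and $\varphi\circ\sigma_t^\varphi=\varphi$, both $\Gamma$ and $E_n$ intertwine the modular groups. Lemmas~\ref{lem:unfold} and~\ref{lem:weight} thus give
\begin{align*}
\varphi_\Delta\bigl(\TD(\pD)\bigr)&=\sum_{i,j}\lambda_i\norm{\Gamma(e_{ij})}_{\varphi\otimes\psi}^2=\sum_{i,j}\lambda_i\norm{e_{ij}}_\varphi^2=\sum_{i,j}\lambda_i\lambda_j=1,\\
(\varphi\otimes\varphi')\bigl(\TD^n(\pD)\bigr)&=\sum_{i,j}\lambda_i\norm{E_n(e_{ij})}_{\psi_n}^2 .
\end{align*}
Subtract the second line from the first and use \eqref{eq:pyth}.
\end{proof}

\section{Success of the Diagonal Coupling}
\label{sec:convergence}

The left side of \eqref{eq:variance} measures the failure of the coupling, and the right side the failure of asymptotic completeness. This yields the theorem of \cite{KS}.

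\begin{thm}\label{thm:main}
Let $\M=\B(\Hh)$ and assume \eqref{eq:hyp}. Then the sequence $\TD^n(\pD)$ is increasing, and the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is asymptotically complete.
\item $\TD^n(\pD)\to\one$ in the $\sigma$-strong topology.
\item $\norm{\hat\varphi\circ\TD^n-\varphi_\Delta}\to0$ for every normal state $\hat\varphi$ on $\M\otimes\M'$.
\item Every fixed point of $\TD$ is a multiple of $\one$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:variance}, $\varphi_\Delta$ vanishes on the positive contraction $\one-\TD(\pD)$, which is therefore dominated by $\pD^\perp$. So $\TD(\pD)\ge\pD$, and $\TD^n(\pD)$ increases $\sigma$-strongly to some $q$ with $\pD\le q\le\one$. By normality $\TD(q)=q$.

(a)$\Leftrightarrow$(b): Since $\varphi\otimes\varphi'$ is faithful, $q=\one$ if and only if the sum in \eqref{eq:variance} tends to zero. Its terms lie between $0$ and the summable numbers $\lambda_i\lambda_j$, so this happens if and only if $V_n(e_{ij})\to0$ for all $i,j$. That is equivalent to (a), because the seminorms $V_n^{1/2}$ are dominated by $\norm\cdot_\varphi$ and the span of the $e_{ij}$ is dense.

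(b)$\Rightarrow$(c): Put $\omega_n:=\hat\varphi\circ\TD^n$ and $\varepsilon_n:=\omega_n(\pD^\perp)$, so that $\varepsilon_n\to0$. For $\norm z\le1$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\abs{\omega_n(z-\pD z\pD)}\le\abs{\omega_n(\pD^\perp z)}+\abs{\omega_n(\pD z\pD^\perp)}\le2\sqrt{\varepsilon_n}.
\end{equation}
As $\pD z\pD=\varphi_\Delta(z)\pD$, we obtain $\norm{\omega_n-\varphi_\Delta}\le2\sqrt{\varepsilon_n}+\varepsilon_n$.

(c)$\Rightarrow$(d): A fixed point $z$ has $\hat\varphi(z)=\varphi_\Delta(z)$ for all normal states $\hat\varphi$, so $z=\varphi_\Delta(z)\one$.

(d)$\Rightarrow$(b): The fixed point $q$ is a scalar with $\pD\le q\le\one$, so $q=\one$.
\end{proof}

\begin{rmk}\label{rmk:Z}
For comparison we recover the criterion of \cite[Thm.\,4.3]{GKL}. Define isometries by $v_n\,x\xi_\varphi:=\Gamma_n(x)(\xi_\varphi\otimes\xi_{\psi_n})$, and put $Z'(z):=v_1^*(z\otimes\one)v_1$ on $\B(L^2(\M))=\M\otimes\M'$. From $v_{n+1}=(v_1\otimes\one)v_n$ we get $(Z')^n(z)=v_n^*(z\otimes\one)v_n$, and hence
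\begin{equation*}
V_n(x)=\scal[\big]{\bigl(\one-(Z')^n(\pD)\bigr)x\xi_\varphi,\;x\xi_\varphi}.
\end{equation*}
Taking $x=\one$ gives $\varphi_\Delta(Z'(\pD))=1$. This is all that the monotonicity and the equivalence of (b), (c), and (d) required, so they hold for $Z'$ as well. By the displayed formula, $\Gamma$ is asymptotically complete if and only if $(Z')^n(\pD)$ increases to $\one$, that is, if and only if $Z'$ has only scalar fixed points.

In these terms \eqref{eq:variance} says that $\varphi\otimes\varphi'$ takes the same value on $\TD^n(\pD)$ and on $(Z')^n(\pD)$. This is the only part of the duality \cite[Thm.\,6.5]{KS} that the theorem requires, and we obtained it without the rest.
\end{rmk}

\section{Applications}
\label{sec:applications}

In \cite{KS} the theorem is stated for $\B(\Hh)$. The variance formula also handles algebras with a center, and so includes classical chains.

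\subsection{Atomic Algebras}

Let $\M=\bigoplus_k\B(\Hh_k)$ carry a faithful normal state $\varphi$. Denote the minimal central projections by $c_k$, put $\mu_k:=\varphi(c_k)$, and choose an eigenbasis $(e_i)_{i\in I_k}$ in each $\Hh_k$. Let $\varphi_k$ be the vector state of $\mu_k^{-1/2}\sum_{i\in I_k}\sqrt{\lambda_i}\,e_i\otimes e_i$ on the summand $\B(\Hh_k\otimes\bar\Hh_k)$ of $\M\otimes\M'$, and let $p_k$ be its support. Then $\varphi_\Delta=\sum_k\mu_k\varphi_k$, with support $\pD=\sum_kp_k$. Section~\ref{sec:coupling} carries over if $\hat\Gamma$ is constructed separately on the range of each projection $\Gamma(c_k)_{13}\Gamma'(c_l)_{23}$.

\begin{thm}
Theorem~\ref{thm:main} holds for every atomic von Neumann algebra $\M$.
\end{thm}

\begin{proof}
Apply the computation of Lemma~\ref{lem:weight} to each $p_k$ and sum over $k$. The weights $\lambda_i$ become $\lambda_i/\mu_k$, where $i,j\in I_k$. Since $\sum_k\sum_{i,j\in I_k}\lambda_i\lambda_j/\mu_k=1$, we obtain as before $\varphi_\Delta(\TD(\pD))=1$ and
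\begin{equation}\label{eq:atomic}
(\varphi\otimes\varphi')\bigl(\one-\TD^n(\pD)\bigr)=\sum_k\sum_{i,j\in I_k}\frac{\lambda_i}{\mu_k}\,V_n(e_{ij}).
\end{equation}
The proof of Theorem~\ref{thm:main} is now unchanged, except for (b)$\Rightarrow$(c). There we have $\pD z\pD=\sum_k\varphi_k(z)p_k$, so \eqref{eq:CS} and $\sum_k\omega_n(p_k)\le1$ give
\begin{equation*}
\norm{\omega_n-\varphi_\Delta}\le2\sqrt{\varepsilon_n}+\sum_k\abs{\mu_k-\omega_n(p_k)}\le2\sqrt{\varepsilon_n}+2\sum_k\bigl(\mu_k-\omega_n(p_k)\bigr)^+ .
\end{equation*}
By dominated convergence it suffices to show $\omega_n(p_k)\to\mu_k$ for each $k$.

Let $\theta$ be the first marginal of $\hat\varphi$ and put $\nu_n:=(\theta\otimes\varphi')\circ\TD^n$. The marginals of $\nu_n$ are $\theta\circ T^n$ and $\varphi'$. Hence $\nu_n(c_k\otimes\one)=\omega_n(c_k\otimes\one)$ and $\nu_n(\one\otimes c_k)=\mu_k$. Both $c_k\otimes\one-p_k$ and $\one\otimes c_k-p_k$ are projections below $\pD^\perp$. Therefore $\abs{\omega_n(p_k)-\mu_k}\le\omega_n(\pD^\perp)+\nu_n(\pD^\perp)$, which tends to zero by (b).
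\end{proof}

\subsection{The Commutative Case}

Let $\M=\ell^\infty(S)$ and $\Cc=\ell^\infty(C)$ for countable sets $S$ and $C$, so that $\Gamma$ comes from a map $S\times C\to S$. The modular condition is void and $\pD$ is the indicator function of the diagonal. Let $X_n$ and $X_n'$ be two copies of the chain, started independently with law $\varphi$ and driven by the same random word $w\in C^n$. Then \eqref{eq:atomic} becomes
\begin{equation*}
\mathbb P(X_n\ne X_n')=\sum_{s\in S}\mathbb E\bigl[\operatorname{Var}(1_{\{X_n=s\}}\mid w)\bigr].
\end{equation*}
This is the quantitative form of the observation with which we began.

\end{document}
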